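# Tate–Shafarevich growth in cyclic extensions of arbitrary global fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $K$ is a global field and $A/K$ is an abelian variety of dimension $g\ge1$. We never assume that Tate–Shafarevich groups are finite.

### Previous results

- Česnavičius [Č, Theorem 1.2] proved that $\mathrm{Sel}_p(A_L)$ is unbounded over the $\mathbb Z/p$-extensions $L/K$, provided that $A[p](\bar K)\neq0$ or $A$ is supersingular. He asked whether $\text{Ш}(A_L)[p]$ is also unbounded [Č, Question 1.8].
- Earlier, Clark–Sharif [CS] had produced arbitrarily many elements of order $N$ in $\text{Ш}(A_L)$ with $[L:K]=N$, for elliptic curves and $\operatorname{char}K\nmid N$. Creutz [Cr] had treated the $p$-torsion for principally polarized varieties over number fields, in degree $O(p)$.
- Ouyang–Xie [OX] answered Česnavičius's question positively for all $A$ when $p\ne\operatorname{char}K$.
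- Smith [Sm, Theorem 1.1] bounded the exponential moments of $\operatorname{rank}A(L)$ over the cyclic extensions of prime degree $p$ of a number field. Together with Lemma 2.2 below, this implies that $\text{Ш}(A_L)[p]$ is large for almost all such $L$.

To my knowledge, for $p=\operatorname{char}K$ both the question and the excluded case of the Selmer theorem have remained open.

### New results

**Theorem A.** *For every prime $p$ and every $r\geq 1$, there are infinitely many $\mathbb Z/p$-extensions $L/K$ such that $(\mathbb Z/p)^r$ is a direct summand of $\text{Ш}(A_L)$.*

*More generally, let $G\ne0$ and $H$ be finite abelian groups with $\exp H\mid\exp G$. If $\operatorname{char}K=p>0$ and $A$ is not ordinary, assume $p^2\nmid\exp H$. Then $H$ is a direct summand of $\text{Ш}(A_L)$ for infinitely many Galois extensions $L/K$ with group $G$.*

Thus the main theorem of [Č] holds for every nonzero $A$, with $\text{Ш}$ in place of the Selmer group, and even modulo divisible elements. The second assertion also goes beyond [OX] over $\mathbb Q$. I do not know whether its restriction on $H$ can be removed.

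The next two theorems give rates of growth.

**Theorem B.** *Let $\operatorname{char}K=p>0$ and let $A$ be non-ordinary. Let $L$ range over all $\mathbb Z/p$-extensions of $K$ that are unramified at the places of bad reduction. Write $\gamma$ for the genus of $L$, and put*
$$\nu(L)=\sum_{v\ \mathrm{ramified}}(d_v-1)\log_pq_v,$$
*where $d_v$ is the ramification break and $q_v$ the size of the residue field. Then, as $\gamma\to\infty$,*
$$\tfrac14\nu(L)-O(\gamma/\log\gamma)\le\dim_{\mathbb F_p}\text{Ш}(A_L)[p]\le pg\,\nu(L)+O(\gamma/\log\gamma).$$
*In particular, fix a finite nonempty set $\Sigma$ of places of good reduction. Among the infinitely many $\mathbb Z/p$-extensions unramified outside $\Sigma$, all but finitely many satisfy $\dim\text{Ш}(A_L)[p]\asymp\gamma$.*

**Theorem C.** *Let $K$ be a number field and $N\ge2$. Let $\mathcal F(X)$ be the set of cyclic extensions $L/K$ of degree $N$ whose conductor has norm at most $X$. There is $c>0$ such that*
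$$(\mathbb Z/N)^{\lfloor c\log\log X\rfloor}\ \text{ is a direct summand of }\ \text{Ш}(A_L)$$
*for all but a proportion $O((\log X)^{-c})$ of the $L\in\mathcal F(X)$. If $N$ is a power of a prime $\ell$, this order of growth is optimal: $\dim\text{Ш}(A_L)[\ell]=O(\log\log X)$ for a proportion of the $L$ tending to $1$.*

For prime $N$, the order of magnitude of $\dim\text{Ш}(A_L)[N]$ can also be deduced from Smith's theorem. What Theorem C adds is composite $N$, elements of order $N$, and the direct summand.

### Method

As in [CS, Cr, Č], we kill torsors locally by ramifying. We construct torsors under $A$ and under its dual with disjoint supports. After base change, their Cassels–Tate pairing is essentially a linking number that can be computed over $K$ and is independent of $L$. Only the elementary case of that pairing (cf. [Mi, I.6]) is needed, and we spell it out. The main new input in characteristic $p$ is Lemma 3.4.

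Theorem B also uses Brumer's explicit-formula method [Br]. It is analogous to the bounds of Booher–Cais [BC] for $a$-numbers of Artin–Schreier covers.

## 2. Preliminaries

Cohomology is fppf cohomology. Duals of abelian varieties and isogenies are written $A'$ and $\phi'$. The Kummer map of an isogeny $\psi$ is $\delta_\psi$. We write $\Gamma_F=\operatorname{Aut}(\bar F/F)$. Densities of sets of places are Dirichlet densities. We use three standard theorems.

**(F1) Local duality** [Mi, I.3.4, III.7.8]. For a nonarchimedean local field $F$, the Tate pairing $\langle\, ,\rangle$ identifies $H^1(F,A)$ with the Pontryagin dual of $A'(F)$. Dual isogenies are adjoint. For $E/F$ finite separable, restriction is adjoint to the norm $\mathcal N$. So $E$ kills a class exactly when that class annihilates the open subgroup $\mathcal NA'(E)$.

**(F2) Global duality** [Č, Theorems 3.2 and 4.2, Example 4.5]. For every $m\ge1$, the group $\mathrm{Sel}_m(A')$ is finite. A family $(y_v)\in\bigoplus_vH^1(K_v,A)[m]$ comes from $H^1(K,A)[m]$ if and only if $\sum_v\langle y_v,P_v\rangle=0$ for every $b\in\mathrm{Sel}_m(A')$, where $b_v=\delta_m(P_v)$. In particular, the global families form a subgroup of index at most $\#\mathrm{Sel}_m(A')$.

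**(F3) Grunwald–Wang** [AT, Chapter X, Theorem 5]. Let $C$ be a finite abelian group. Let $S$ be a finite set of finite places, none dividing $2$ if $K$ is a number field. Then every family of continuous homomorphisms $\Gamma_{K_v}\to C$ $(v\in S)$ comes from a continuous homomorphism $\Gamma_K\to C$.

Suppose that $A$ has good reduction over a local field $F$. Let $\hat A$ be its formal group and $\bar A$ the finite group of rational points of its reduction. An ***$n$-extension*** of $F$ will mean a totally ramified cyclic extension $E/F$ of degree $n$. Let $\mathfrak m$ and $\mathfrak M$ be the maximal ideals of $\mathcal O_F$ and $\mathcal O_E$. Since $A(E)=A(F)+\hat A(\mathfrak M)$, we have
$$\mathcal NA(E)=nA(F)+\mathcal N\hat A(\mathfrak M).\tag{2.1}$$
The snake lemma gives an exact sequence
$$\bar A[n]\to\hat A(\mathfrak m)/\mathcal N\hat A(\mathfrak M)\to A(F)/\mathcal NA(E)\to\bar A/n\bar A\to0.\tag{2.2}$$

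**Lemma 2.1.** *Let $n$ be a power of a prime $\ell$, and let $s\le t$. A subgroup of $(\mathbb Z/n)^t$ of index at most $\ell^s$ contains a copy of $(\mathbb Z/n)^{t-s}$.*

*Proof.* It is a sum of $t$ cyclic groups of order dividing $n$, and at most $s$ of them have order less than $n$. ∎

**Lemma 2.2.** *Let $L/K$ be cyclic of $\ell$-power degree $N$. For $w\mid v$, put*
$$h_v=\dim_{\mathbb F_\ell}\ker\big(H^1(K_v,A)[\ell]\to H^1(L_w,A)\big).$$
*Then $h_v=0$ at unramified places of good reduction, and*
$$\sum_vh_v-\operatorname{rank}A(L)-O(1)\le\dim\text{Ш}(A_L)[\ell]\le N\sum_vh_v+O(1).$$
*The constants depend only on $A/K$ and $N$.*

*Proof.* At an unramified good place the norm is surjective, by Lang's theorem and the surjectivity of the trace. So $h_v=0$ by (F1).

Let $R\subset H^1(K,A)[\ell]$ be the preimage of $\text{Ш}(A_L)$. By (F2), $\dim R=\sum h_v+O(1)$. Put $G=\operatorname{Gal}(L/K)$. The kernel of $R\to\text{Ш}(A_L)[\ell]$ lies in $H^1(G,A(L))$. This is a subquotient of $A(L)$, so it needs at most $\operatorname{rank}A(L)+2g$ generators. The lower bound follows.

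By Hochschild–Serre, the cokernel of $H^1(K,A[\ell])\to H^1(L,A[\ell])^G$ embeds in $H^2(G,A(L)[\ell])$, which has dimension at most $2g$. The preimage of $\mathrm{Sel}_\ell(A_L)$ in $H^1(K,A[\ell])$ is an extension of $R$ by $A(K)/\ell$. Hence $\dim\mathrm{Sel}_\ell(A_L)^G\le\dim R+O(1)$. Finally, $\dim M\le N\dim M^G$ for any finite $\mathbb F_\ell[G]$-module $M$, by the Jordan normal form. ∎

## 3. Norms in Artin–Schreier extensions

In this section $F$ is a local field of characteristic $p$ with residue field $\mathbb F_q$, and $A/F$ has good reduction. Choose coordinates on $\hat A$. The Verschiebung $V:\hat A^{(p)}\to\hat A$ is the $g$-tuple of power series satisfying $V(X_1^p,\dots,X_g^p)=[p](X)$. Let $J$ be its linear part. The matrix $J$ is singular over $F$ exactly when $A/F$ is non-ordinary. Put
$$I=V\hat A^{(p)}(\mathfrak m).$$

For a subgroup $U\subset\hat A(\mathfrak m)$, let $\mathrm{gr}^mU$ be the image of $U\cap\hat A(\mathfrak m^m)$ in $(\mathfrak m^m/\mathfrak m^{m+1})^g$, and let $i_m(U)$ be its index there. Then
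$$[\hat A(\mathfrak m):U+\hat A(\mathfrak m^D)]=\prod_{1\le m<D}i_m(U).\tag{3.1}$$

Let $E/F$ be a $p$-extension with ramification break $d$. Every $d\geq1$ prime to $p$ occurs: take $y^p-y=\pi^{-d}$ with $\pi$ a uniformizer. By [Se, V.3, Lemma 4],
$$\operatorname{Tr}(\mathfrak M^a)=\mathfrak m^{\tau(a)},\qquad\tau(a)=\Big\lfloor\frac{a+(p-1)(d+1)}p\Big\rfloor.$$
In particular,
$$a+(p-1)d=pm\quad\Longrightarrow\quad\tau(a)=m,\quad\tau(a+1)=m+1.\tag{3.2}$$
In congruences, addition, the field trace $\operatorname{Tr}$ and the field norm $\operatorname{Nm}$ are applied coordinatewise. The following formula is classical (cf. Hazewinkel [Ha]).

**Lemma 3.1.** *For $a\ge1$ and $x\in\hat A(\mathfrak M^a)$,*
$$\mathcal Nx\equiv\operatorname{Tr}x+V(\operatorname{Nm}x)\pmod{\mathfrak m^{\tau(2a)}}.$$
*In particular, $\mathcal Nx\equiv V(\operatorname{Nm}x)\pmod{\mathfrak m^{\tau(a)}}$.*

*Proof.* The formal sum of $p$ vectors of variables $Y_0,\dots,Y_{p-1}$ is invariant under the cyclic shift $\sigma$. Each monomial either has an orbit of size $p$ or is a monomial in the coordinates of the coordinatewise product $Y_0\cdots Y_{p-1}$. So the formal sum equals
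$$\sum_{j=0}^{p-1}\sigma^jH+W(Y_0\cdots Y_{p-1}),$$
where $H,W$ are integral power series and $H=Y_0+(\text{terms of degree}\ge2)$. Setting all $Y_j=X$ gives $[p](X)=W(X^p)$, so $W=V$. Now substitute the successive conjugates of $x$. ∎

**Lemma 3.2.** *If $A$ is non-ordinary, then $[\hat A(\mathfrak m):I+\hat A(\mathfrak m^D)]\ge q^{\lfloor D/2\rfloor}$ for all $D\ge1$.*

*Proof.* Modulo $\mathfrak m^D$, the map $V$ is a homomorphism between finite groups of the same order. So its kernel and cokernel have the same order. Choose a primitive vector $e\in\mathcal O_F^g$ with $Je=0$. The kernel contains $te$ for all $t\in\mathfrak m^{\lceil D/2\rceil}/\mathfrak m^D$. ∎

**Lemma 3.3.** *If $A$ is non-ordinary, then*
$$\tfrac14(d-1)\log_pq\le\dim_{\mathbb F_p}A(F)/\mathcal NA(E)\le g(d-1)\log_pq+2g.$$

*Proof.* Put $U=\mathcal N\hat A(\mathfrak M)$, a closed subgroup. We have $\#\bar A[p]=\#\bar A/p\bar A\le p^g$. So by (2.2), the order of $A(F)/\mathcal NA(E)$ lies between $[\hat A(\mathfrak m):U]$ and $p^g[\hat A(\mathfrak m):U]$.

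By Lemma 3.1, $U\subset I+\hat A(\mathfrak m^{\tau(1)})$. Since $\tau(1)\ge1+\lfloor d/2\rfloor$, Lemma 3.2 gives the lower bound.

For $m\ge d$, put $a=pm-(p-1)d$ and apply Lemma 3.1 and (3.2).

- If $m>d$, then $a>m$. So $\mathcal Nx\equiv\operatorname{Tr}x\pmod{\mathfrak m^{m+1}}$ on $\hat A(\mathfrak M^a)$, and $i_m(U)=1$.
- If $m=d$, then $a=d$. The induced map $(\mathfrak M^d/\mathfrak M^{d+1})^g\to(\mathfrak m^d/\mathfrak m^{d+1})^g$ is the sum of the linear isomorphism $\operatorname{Tr}$ and the $p$-semilinear map $J\circ\operatorname{Nm}$. Its kernel is the set of fixed vectors of a $p$-semilinear endomorphism of $\mathbb F_q^g$, so it has at most $p^g$ elements. Thus $i_d(U)\le p^g$.

For $m<d$ we have $i_m(U)\le q^g$. Now (3.1) gives the upper bound. ∎

For large $d$, the norm group approximates the image of $V$. The crucial point is that it need not contain that image.

**Lemma 3.4.** *Suppose that $A$ is non-ordinary, that $q>p^{2g}$, and that $V$ is injective on $\hat A^{(p)}(\mathfrak m)$. Then there is a $p$-extension $E/F$ with $I\not\subset\mathcal NA(E)$.*

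*Proof.* Since $q^{1/2}>p^g$, Lemma 3.2 and (3.1) show that $i_m(I)>p^g$ for infinitely many $m$. By injectivity and compactness, we can choose such an $m\ge2p$ so large that, for $y\in\hat A^{(p)}(\mathfrak m)$,
$$V(y)\equiv0\pmod{\mathfrak m^{m-1}}\quad\Longrightarrow\quad y\equiv0\pmod{\mathfrak m^{2p}}.\tag{3.3}$$
There are two consecutive positive integers $d$ for which $a=pm-(p-1)d$ lies in $[1,2p-2]$. Choose one that is prime to $p$, and let $E$ have break $d$. Then (3.2) applies, and $\tau(1)\ge m-1$. Put $U=\mathcal N\hat A(\mathfrak M)$.

First, $i_m(I+U)=1$. Indeed, for $x\in\hat A(\mathfrak M^a)$, Lemma 3.1 shows that the difference of $\mathcal Nx$ and $V(\operatorname{Nm}x)$ in the formal group is congruent to $\operatorname{Tr}x$ modulo $\mathfrak m^{m+1}$. These traces fill $(\mathfrak m^m)^g$.

Second, $\mathrm{gr}^mU\subset\mathrm{gr}^mI$. Indeed, suppose that $x\in\hat A(\mathfrak M)$ and $\mathcal Nx\in\hat A(\mathfrak m^m)$. Since $\tau(1)\ge m-1$, we get $V(\operatorname{Nm}x)\equiv0\pmod{\mathfrak m^{m-1}}$. By (3.3), $x\in\hat A(\mathfrak M^{2p})\subset\hat A(\mathfrak M^{a+1})$. Hence $\mathcal Nx\equiv V(\operatorname{Nm}x)\pmod{\mathfrak m^{m+1}}$.

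These two facts give $[I+U:U]\ge i_m(I)>p^g$. If $I$ were contained in $\mathcal NA(E)$, then (2.2) would give $[I+U:U]\le\#\bar A[p]\le p^g$. ∎

## 4. Auxiliary places

Fix a prime power $n=\ell^k>1$, and assume that one of the following holds.

- **(a)** $\ell\ne\operatorname{char}K$.
- **(b)** $\ell=\operatorname{char}K$ and $A$ is ordinary.
- **(c)** $n=\operatorname{char}K$ and $A$ is not ordinary.

Let $\phi:A_1\to A$ be the identity in case (a), and the $k$-fold Verschiebung otherwise. Its dual $\phi':A'\to A_1'$ is the identity or the $k$-fold Frobenius, so it is bijective on geometric points. Define $\psi:A_1'\to A'$ by $\psi\phi'=n$. Thus $\psi$ is multiplication by $n$ in case (a), and the $k$-fold Verschiebung of $A'$ otherwise. Dually, $\phi\psi'=n$.

Choose a finite Galois extension $K_1/K$ such that $\Gamma_{K_1}$ acts trivially on $A(\bar K)[n^2]$ and $A'(\bar K)[n^2]$. Let $\mathcal P$ be the set of finite places of good reduction that split completely in $K_1$. Remove finitely many places so that every $v\in\mathcal P$ satisfies the following:

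- in case (a), $\ell\nmid q_v$;
- in case (b), the reduction at $v$ is ordinary;
- in case (c), the hypotheses of Lemma 3.4 hold over $K_v$.

To justify the last item, spread out the decomposition of the finite $K$-scheme $\ker V$ into its identity component and the complement. For almost all $v$, a $K_v$-point of $\ker V$ that reduces to zero then lies in the identity component, and so it is zero.

**Proposition 4.1.** *Let $v\in\mathcal P$ and $F=K_v$.*

1. *There are an $n$-extension $E/F$ and a class $\beta\in H^1(F,A')[n]$, killed by $E$, such that $\phi'\beta\in H^1(F,A_1')$ has order $n$.*
2. *For every open subgroup $W\subset A'(F)$ containing $\psi A_1'(F)$, there is an $n$-extension $E/F$ with $\mathcal NA'(E)\subset W$.*

*In case (a), every $n$-extension works in both parts, with $\beta$ independent of $E$.*

*Proof.* By (F1), part 1 asks for a character $\beta$ of the finite group $A(F)/\mathcal NA(E)$ such that $\beta\circ\phi$ has order $n$.

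*Case (a).* The Weil pairing gives $\mu_n\subset F$, so $n$-extensions exist. The groups $\hat A(\mathfrak m)$ and $\hat A'(\mathfrak m)$ are $n$-divisible. So (2.1) gives $\mathcal NA(E)=nA(F)$ and $\mathcal NA'(E)=nA'(F)$ for every $n$-extension $E$. Also $A(F)/n\cong\bar A/n\cong(\mathbb Z/n)^{2g}$. Both parts follow.

*Case (c).* Part 1 follows from Lemma 3.4. By (2.1) and Lemma 3.1 applied to $A'$,
$$\mathcal NA'(E)\subset\psi A_1'(F)+\hat A'(\mathfrak m^{\tau(1)}).$$
The right side lies in $W$ when the break is large. This proves part 2.

*Case (b).* The isogenies $\phi$ and $\psi$ are étale over $\mathcal O_F$, so they induce isomorphisms of formal groups. By (2.1), every $n$-extension $E$ therefore satisfies $\mathcal NA'(E)\subset\psi A_1'(F)$ and
$$\mathcal NA(E)=\phi\big(\psi'A(F)+\mathcal N\hat A_1(\mathfrak M)\big).\tag{4.1}$$
It remains to prove part 1.

Since $v$ splits in $K_1$, we have $\ker\psi\cong(\mathbb Z/n)^g$ over $\mathcal O_F$. By Cartier duality, $\ker\psi'\cong\mu_n^g$. For finite separable $E/F$, let
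$$\theta_E:A_1(E)\to H^1(E,\mu_n)=E^\times/E^{\times n}$$
be the first coordinate of $\delta_{\psi'}$. These maps commute with norms. The map $\theta_F$ kills $\psi'A(F)$. Its image is $H^1(\mathcal O_F,\mu_n)=\mathcal O_F^\times/\mathcal O_F^{\times n}$, because torsors under abelian schemes over $\mathcal O_F$ are trivial.

This image is an infinite product of copies of $\mathbb Z/n$. By Lemma 2.1, there is a continuous surjection $\chi:\mathcal O_F^\times\to\mathbb Z/n$ that kills the finite group $\theta_F((\ker\phi)(F))$. Extend $\chi$ to $F^\times$ by sending a uniformizer to $0$. The class field $E$ of $\chi$ is an $n$-extension.

The surjection $\chi\theta_F$ kills $(\ker\phi)(F)$, $\psi'A(F)$ and $\mathcal NA_1(E)$. By (4.1), it descends to a character of order $n$ of $\phi A_1(F)/\mathcal NA(E)$. Let $\beta$ be any extension of this character to $A(F)/\mathcal NA(E)$. ∎

**Lemma 4.2.** *Suppose that $\xi\in H^1(K,\ker\psi)$ has nonzero image in $H^1(K_1,A_1')$. Then $\xi_v\notin\delta_\psi(A'(K_v)[n])$ for all $v$ in a subset of $\mathcal P$ of positive density.*

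*Proof.* Let $Z$ be the finite $K$-scheme underlying the torsor $\xi$. Note that $\Gamma_{K_1}$ fixes every geometric point of $\psi^{-1}(A'[n])$, because these points form the set $\phi'(A'(\bar K)[n^2])$.

Suppose that $\Gamma_{K_1}$ acts nontrivially on $Z(\bar K)$. By Chebotarev's theorem, so does $\Gamma_{K_v}$ for a set of $v\in\mathcal P$ of positive density. For these $v$, the torsor $Z_{K_v}$ is not isomorphic to any $\psi^{-1}(P)$ with $P\in A'(K_v)[n]$.

Suppose instead that the action is trivial. Take any $v\in\mathcal P$ and embed $K_1$ in $K_v$. If $Y$ is a finite $K_1$-scheme with trivial Galois action on $Y(\bar K)$, then its residue fields are purely inseparable over $K_1$. As $K_v/K_1$ is separable, this gives $Y(K_v)=Y(K_1)$.

Now assume $\xi_v=\delta_\psi(P)$ with $P\in A'(K_v)[n]$. Taking $Y=A'[n]$ shows that $P\in A'(K_1)$. Taking $Y$ to be the torsor of $\xi-\delta_\psi(P)$ shows that $\xi=\delta_\psi(P)$ over $K_1$. This contradicts the hypothesis. ∎

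## 5. A local criterion, and the proof of Theorem A

Keep the notation of §4. Write $\#\mathrm{Sel}_n(A)=\ell^{s_1}$ and $\#\mathrm{Sel}_{n^2}(A')=\ell^{s_2}$, and put $s=s_1+s_2$.

**Theorem 5.1.** *Let $r\ge1$, and let $T_1\subset\mathcal P$ have $r+s$ elements. Then there exist*

- *a subgroup $B\subset H^1(K,A'[n])$ of order at most $n^{r+s}$, whose elements lie in $\delta_n(A'(K_v))$ at every $v\notin T_1$, and*
- *sets $\mathcal P_b\subset\mathcal P\setminus T_1$ for $0\ne b\in B$, each containing a set of positive density,*

*with the following property. For every finite set $T_2\subset\mathcal P\setminus T_1$ that meets all the $\mathcal P_b$, there are $n$-extensions $E_v/K_v$ $(v\in T_1\cup T_2)$ satisfying:*

> *If $L/K$ is separable of degree $nm$ with $\ell\nmid m$, and $E_v$ embeds over $K_v$ in $L_w$ whenever $w\mid v\in T_1\cup T_2$, then $(\mathbb Z/n)^r$ is a direct summand of $\text{Ш}(A_L)$.*

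*In case (a), any $n$-extensions $E_v$ will do, and $\mathcal P_b=\{v\in\mathcal P\setminus T_1:b_v\ne0\}$.*

*Proof.* **Step 1: classes for $A'$, supported on $T_1$.** For $v\in T_1$, choose $E_v$ and $\beta_v$ by Proposition 4.1(1). The group $\bigoplus_{v\in T_1}\langle\beta_v\rangle$ is free of rank $r+s$ over $\mathbb Z/n$. By (F2) for $A'$ and Lemma 2.1, it contains a free submodule of rank $r+s_2$ consisting of global families. Lift a basis to $H^1(K,A'[n])$, and let $B$ be the span of the lifts. Then $B$ maps isomorphically onto this submodule.

For $b\in B$ and $v\notin T_1$, write $b_v=\delta_n(P_{b,v})$ with $P_{b,v}\in A'(K_v)$. This point is well defined modulo $nA'(K_v)$.

**Step 2: detecting $B$ on $T_2$.** For $0\neq b\in B$, define
$$\mathcal P_b=\{v\in\mathcal P\setminus T_1:\ P_{b,v}\notin\psi A_1'(K_v)+A'(K_v)[n]\}.$$
Put $\xi=\phi'b\in H^1(K,\ker\psi)$. Each $\phi'\beta_v$ has order $n$, so $\xi$ has nonzero image in $H^1(K_v,A_1')$ for some $v\in T_1$. This $v$ splits in $K_1$, so Lemma 4.2 applies to $\xi$. For $v\notin T_1$ we have $\xi_v=\delta_\psi(P_{b,v})$. Hence $\mathcal P_b$ contains a set of positive density.

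In case (a), we have $A'(K_v)[n]\subset nA'(K_v)=\psi A'_1(K_v)$ for $v\in\mathcal P$. This gives the stated description of $\mathcal P_b$.

Now let $T_2$ be given. The subgroups $\psi A_1'(K_v)+A'(K_v)[n]$ are closed and $B$ is finite. So we may choose open subgroups $W_v$ containing them such that
$$B\to\bigoplus_{v\in T_2}A'(K_v)/W_v,\qquad b\mapsto(P_{b,v})_v,\tag{5.1}$$
is injective. By Proposition 4.1(2), choose $E_v$ with $\mathcal NA'(E_v)\subset W_v$ for each $v\in T_2$.

**Step 3: classes for $A$, supported on $T_2$.** Let $Y$ be the group of all $a=(a_v)\in\bigoplus_{v\in T_2}H^1(K_v,A)[n^2]$ such that $E_v$ kills $na_v$ for every $v\in T_2$. Define
$$\lambda:Y\to\operatorname{Hom}(B,\mathbb Q/\mathbb Z),\qquad\lambda(a)(b)=\sum_{v\in T_2}\langle na_v,P_{b,v}\rangle.$$

The map $\lambda$ is surjective. Indeed, any character of $B$ extends along (5.1). By (F1), the extension is a family of classes $c_v\in H^1(K_v,A)$ annihilating the $W_v$. So $c_v$ is killed by $n$ and by $E_v$. It also annihilates $A'(K_v)[n]$, so Pontryagin duality gives $c_v=na_v$ for some $a_v$. Then $(a_v)\in Y$ maps to the given character.

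By (F2), the global families have index at most $\ell^{s_2}$ in $Y$. By Lemma 2.1, there are therefore $a^1,\dots,a^r\in H^1(K,A)[n^2]$ such that:

- each $a^i$ is locally trivial outside $T_2$, and its localizations at $T_2$ form an element of $Y$;
- the characters $\lambda(a^1),\dots,\lambda(a^r)$ are linearly independent over $\mathbb Z/n$.

**Step 4: restriction to $L$.** The hypotheses on $L$ give
$$\operatorname{res}(na^i)\in\text{Ш}(A_L)[n],\qquad\operatorname{res}B\subset\mathrm{Sel}_n(A'_L).$$
Let $a=\sum x_ia^i$ with $x_i\in\mathbb Z$. Suppose that $\operatorname{res}(na)=nz$ for some $z\in\text{Ш}(A_L)$. Then $y=\operatorname{res}a-z$ lies in $H^1(L,A)[n]$ and has the same localizations as $\operatorname{res}a$. Apply (F2) over $L$ to $y$ and $\operatorname{res}b$, and then use (F1). For every $b\in B$ we get
$$0=\sum_{v\in T_2}\sum_{w\mid v}\langle\operatorname{res}a_v,P_{b,v}\rangle_{L_w}=[L:K]\sum_{v\in T_2}\langle a_v,P_{b,v}\rangle_{K_v}=m\,\lambda(a)(b).$$
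Since $\ell\nmid m$, we have $\lambda(a)=0$. So $n$ divides every $x_i$.

Thus the homomorphism $(\mathbb Z/n)^r\to\text{Ш}(A_L)$ defined by the classes $\operatorname{res}(na^i)$ remains injective after projection to $\text{Ш}(A_L)/n\text{Ш}(A_L)$. As $(\mathbb Z/n)^r$ is an injective $\mathbb Z/n$-module, the homomorphism has a retraction. ∎

### Proof of Theorem A

It suffices to prove the general assertion. It also suffices to find one $L$ for each $H$. Indeed, $\text{Ш}(A_L)[\ell]$ is finite, and for a prime $\ell\mid\#G$ we may replace $H$ by $H\oplus(\mathbb Z/\ell)^j$ with $j$ arbitrarily large.

If $L_0\subset L$ and $\ell\nmid[L:L_0]$, restriction and corestriction make $\text{Ш}(A_{L_0})[\ell^\infty]$ a direct summand of $\text{Ш}(A_L)[\ell^\infty]$. Taking composita, we may therefore assume that $G$ is an $\ell$-group. We may further assume that $H=\bigoplus_{j=1}^k(\mathbb Z/\ell^j)^r$, where each $n=\ell^j$ satisfies (a), (b) or (c).

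Choose cyclic subgroups $C_1\subset\dots\subset C_k\subset G$ with $\#C_j=\ell^j$. By (F3), there are a homomorphism $\rho:\Gamma_K\to G$ and a finite set $S$ of places, of the kind allowed in (F3), such that the groups $\rho(\Gamma_{K_v})$ with $v\in S$ generate $G$.

We modify $\rho$ and $S$ for $j=k,k-1,\dots,1$ in turn. Let $M_j$ be the fixed field of $\rho^{-1}(C_j)$. Apply Theorem 5.1 to $A_{M_j}$ with $n=\ell^j$. The places of $M_j$ that lie over completely split places of $K$ have density one. So we can choose the places $u\in T_1\cup T_2$ one at a time, lying over distinct completely split places $v\notin S$ of the kind allowed in (F3).

For such a $v$ we have $(M_j)_u=K_v$ and $\rho(\Gamma_{K_v})\subset C_j$. Choose a surjection $\eta_v:\Gamma_{K_v}\to C_j$ that cuts out $E_u$. By (F3), there is $\chi:\Gamma_K\to C_j$ that restricts to $\eta_v-\rho|_{\Gamma_{K_v}}$ at these places and to $0$ at the places of $S$. Replace $\rho$ by $\rho+\chi$, and add the new places to $S$.

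Neither this step nor any later one changes $\rho$ modulo $C_j$. Later steps do not change $\rho$ at places already in $S$. So the final $\rho$ is surjective. For every $j$, the field $L$ that it cuts out has degree $\ell^j$ over $M_j$, with the completions required by Theorem 5.1. Hence each $(\mathbb Z/\ell^j)^r$ is a direct summand of $\text{Ш}(A_L)$.

The group $\text{Ш}(A_L)[\ell^\infty]$ has finite $\ell$-torsion. It is therefore a finite direct sum of cyclic groups and copies of $\mathbb Q_\ell/\mathbb Z_\ell$, with uniquely determined multiplicities. So $H$ is a direct summand. ∎

## 6. Proof of Theorem B

Let $\mathbb F_Q$ be the constant field of $K$. Discard the constant extension of degree $p$, so that $L$ also has constant field $\mathbb F_Q$. Implied constants depend only on $A/K$, and in the last paragraph also on $\Sigma$.

The Riemann–Hurwitz formula gives
$$2\gamma=(p-1)\sum_{v\ \mathrm{ramified}}(d_v+1)\deg v+O(1).\tag{6.1}$$
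The field $K$ has $O(\sqrt\gamma)$ places of degree at most $\frac12\log_Q\gamma$. So by (6.1), only $O(\gamma/\log\gamma)$ places ramify in $L$.

At the bad places, $L_w/K_v$ is trivial or unramified of degree $p$, so these places contribute $O(1)$ to $\sum h_v$. By (F1) and Lemma 3.3 applied to $A'$,
$$\tfrac14\nu(L)\le\sum_vh_v\le g\,\nu(L)+O(\gamma/\log\gamma).$$
By Lemma 2.2, the inequalities of Theorem B now follow from
$$\operatorname{rank}A(L)=O(\gamma/\log\gamma).\tag{6.2}$$

We prove (6.2) by Brumer's method [Br], using three standard facts.

- By Grothendieck and Deligne [De, 3.2.3], the $L$-function of $A_L$ is $P_1(T)/(P_0(T)P_2(T))$. The inverse roots of $P_i$ have absolute value $Q^{(i+1)/2}$, and $\deg P_0,\deg P_2\le2g$. The local Frobenius eigenvalues at a place $w$ have absolute value at most $q_w^{1/2}$.
- By the Grothendieck–Ogg–Shafarevich formula, $\deg P_1=4g\gamma+O(1)$. Here we use that the conductor of $A_L$ has bounded degree, because the bad places are unramified.
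- Write the inverse roots of $P_1$ as $Qe^{i\theta_j}$. Then $\operatorname{rank}A(L)$ is at most the number of $j$ with $e^{i\theta_j}=1$. This is Tate's inequality between the algebraic and analytic ranks; see [Sc].

The curve of $L$ is a degree $p$ cover of a fixed curve, so it has $O(Q^m)$ points over $\mathbb F_{Q^m}$. Comparing coefficients of $T^m$ in the logarithm of the $L$-function gives
$$\sum_je^{im\theta_j}=O(Q^{m/2})\qquad(m\ge1).$$
The Fejér kernel $\sum_{|m|<M}(1-|m|/M)e^{im\theta}$ is nonnegative and equals $M$ at $\theta=0$. Summing it over the $\theta_j$ gives
$$M\operatorname{rank}A(L)\le\deg P_1+O(Q^{M/2}).$$
Taking $M=\lceil\log_Q\gamma\rceil$ proves (6.2).

Finally, by class field theory there are infinitely many $\mathbb Z/p$-extensions unramified outside a finite nonempty set $\Sigma$, and only finitely many of them have genus below any given bound. For these extensions, (6.1) gives $\nu(L)=\frac{2\log_pQ}{p-1}\gamma+O(1)$. This proves the last assertion. ∎

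## 7. Proof of Theorem C

Put $\Lambda=\log\log X$, with $X$ large. Probabilities and averages are taken over $L\in\mathcal F(X)$. Implied constants depend only on $A/K$ and $N$.

It suffices to treat each prime power $n=\ell^k$ exactly dividing $N$. We are in case (a) of §4, and we remove the divisors of $N$ from $\mathcal P$. Put $\Delta=[K_1:K]$ and $D=[K_1:\mathbb Q]$. Let $R(L)$ be the set of $v\in\mathcal P$ that are totally ramified in the degree $n$ subextension of $L/K$.

### A counting bound

For a finite place $v\nmid N$, let $f(v)=\gcd(N,q_v-1)-1$. This is the number of nontrivial homomorphisms $\mathcal O_v^\times\to\mathbb Z/N$. Put $f(v)=0$ for $v\mid N$. Chebotarev's theorem gives
$$\sum_{q_v\le X}\frac{f(v)}{q_v}=\kappa\Lambda+O(1),\qquad\kappa=\sum_{1<j\mid N}\frac{\varphi(j)}{[K(\mu_j):K]}.$$
By Wood's count of abelian extensions by conductor [Wo, Theorem 3.1],
$$\#\mathcal F(X)\asymp X(\log X)^{\kappa-1}.$$

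We also use a standard mean value bound. If $0\le\alpha(v)\le3N$ for all $v$ and $x\ge2$, then
$$\sum_{\substack{\mathfrak a\ \mathrm{squarefree}\\ \mathbf N\mathfrak a\le x}}\ \prod_{v\mid\mathfrak a}\alpha(v)\ll\frac x{\log x}\exp\sum_{q_v\le x}\frac{\alpha(v)}{q_v}.\tag{7.1}$$
To see this, use $\log x\le x/\mathbf N\mathfrak a+\sum_{v\mid\mathfrak a}\log q_v$ and Chebyshev's bound $\sum_{q_v\le u}\log q_v\ll u$. They show that $\log x$ times the left side is $\ll x\prod_{q_v\le x}(1+\alpha(v)/q_v)$.

Let $T\subset\mathcal P$ satisfy $\prod_{v\in T}q_v\le\sqrt X$, and let $z:\mathcal P\to[0,1]$ be any function. We claim that
$$\operatorname{Avg}\Big(\mathbf 1_{T\subset R(L)}\prod_{v\in R(L)\setminus T}z(v)\Big)\ll\Big(\prod_{v\in T}\frac N{q_v}\Big)\exp\Big(-\sum_{v\in\mathcal P,\ q_v\le X}\frac{1-z(v)}{q_v}\Big).\tag{7.2}$$

Indeed, each $L$ is cut out by an idele class character with values in $\mathbb Z/N$. Only $O(1)$ such characters have prescribed restrictions to all the $\mathcal O_v^\times$ with $v\nmid N$. At $v\in T$ there are at most $N$ possible restrictions. At $v\in\mathcal P\setminus T$, at least one nontrivial restriction has order divisible by $n$ and so forces $v\in R(L)$. The nontrivial restrictions at such a $v$ therefore have total weight at most $f(v)-1+z(v)$. Now apply (7.1) with $x=X/\prod_{v\in T}q_v$, taking $\alpha=f-1+z$ on $\mathcal P$ and $\alpha=f$ elsewhere. Dividing by $\#\mathcal F(X)$ gives (7.2).

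### Finding $T_1$

For a small constant $\varepsilon>0$, put
$$t=\lfloor\varepsilon\Lambda\rfloor,\qquad y=\exp\big((\log X)^{1/(4D)}\big).$$
Apply (7.2) with $T=\emptyset$, taking $z(v)=1/e$ for $q_v\le y$ and $z(v)=1$ otherwise. Since $\sum_{v\in\mathcal P,\,q_v\le y}1/q_v=\Lambda/(4D\Delta)+O(1)$, the probability that $R(L)$ has fewer than $t$ places of norm at most $y$ is
$$\ll\exp\big(t-\Lambda/(8D\Delta)\big).\tag{7.3}$$

### Finding $T_2$

For each set $T_1\subset\mathcal P$ of $t$ places of norm at most $y$, fix $B$ and the $\mathcal P_b$ as in Theorem 5.1, with $r=t-s$. We claim that, uniformly in $T_1$ and $0\ne b\in B$,
$$\sum_{v\in\mathcal P_b,\ q_v\le X}\frac1{q_v}\ge\frac\Lambda{4\Delta}-t.\tag{7.4}$$

Since $\mathcal P_b\neq\emptyset$, the class $b$ restricts to a nonzero homomorphism $\Gamma_{K_1}\to A'[n]$. Composing with a suitable character of $A'[n]$ gives a nontrivial Hecke character $\theta$ of $K_1$, of order dividing $n$. It is at most tamely ramified above $T_1$, and it is unramified elsewhere outside a fixed finite set. So the norm $C_\theta$ of its conductor is $\ll y^{t\Delta}$.

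The convexity bound [Ra, Theorem 5] gives $|L(\sigma,\theta)|\ll(\log3C_\theta)^D$ for $\sigma>1$. Let $u$ run over the finite places of $K_1$. By Mertens' estimates, uniformly in $\theta$,
$$\operatorname{Re}\sum_{q_u\le X}\frac{\theta(u)}{q_u}=\log\Big|L\Big(1+\frac1{\log X},\theta\Big)\Big|+O(1)\le\frac\Lambda4+O(\log\Lambda).$$
Therefore
$$\sum_{q_u\le X}\frac{1-\operatorname{Re}\theta(u)}{q_u}\ge\frac{3\Lambda}4-O(\log\Lambda).$$
The places $u$ not above $\mathcal P$ contribute $O(1)$ to this sum. Those above $v\in\mathcal P\setminus(T_1\cup\mathcal P_b)$ contribute $0$, because $b_v=0$. Those above any other $v\in\mathcal P$ contribute at most $2\Delta/q_v$. This proves (7.4) for large $X$.

Apply (7.2) with $T=T_1$, taking $z=0$ on $\mathcal P_b$ and $z=1$ elsewhere. This is allowed because $y^t\le\sqrt X$. Sum over the at most $n^t$ elements $b$ and over all $T_1$, using $\sum_{q_v\le y}1/q_v\le\Lambda$. The probability that $R(L)$ contains some $T_1$ but misses one of the associated sets $\mathcal P_b$ is then
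$$\ll n^t\,\frac{(N\Lambda)^t}{t!}\,e^{t-\Lambda/(4\Delta)}\le\exp\Big(\Big(\varepsilon\log\frac{e^2N^2}\varepsilon-\frac1{4\Delta}+o(1)\Big)\Lambda\Big).\tag{7.5}$$

### Conclusion

For sufficiently small $\varepsilon$, both (7.3) and (7.5) are bounded by a negative power of $\log X$. For $L$ outside these two exceptional sets, choose $T_1\subset R(L)$ as above and put $T_2=R(L)\setminus T_1$. Apply Theorem 5.1, taking the $E_v$ to be the completions of the degree $n$ subextension of $L/K$. It shows that $(\mathbb Z/n)^{t-s}$ is a direct summand of $\text{Ш}(A_L)$. Combining the prime powers exactly dividing $N$ proves the first assertion.

Now let $N$ be a power of $\ell$, and let $\omega(L)$ be the number of ramified places. Over a number field, $\dim H^1(K_v,A)[\ell]$ is bounded independently of $v$. So Lemma 2.2 gives $\dim\text{Ш}(A_L)[\ell]\ll\omega(L)+1$. By (7.1) with $\alpha=ef$, the average of $e^{\omega(L)}$ is $O(e^{(e-1)\kappa\Lambda})$. By Markov's inequality, $\omega(L)\le2\kappa\Lambda$ with probability tending to $1$. ∎
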